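\documentclass[fleqn,12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,theorem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{break}
\theorembodyfont{\itshape}
\newtheorem{prp}{Proposition}

\newcommand{\sqbox}{\hfill$\blacksquare$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uh}{\widehat{u}}

\begin{document}

\title{\Large\textbf{Relative Desirability, Choice Deferral,\\
and Short Proofs for the Power Logit}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Gerasimou's power logit, if two binary menus have the same total value, then
choice is deferred more often at the one whose alternatives are closer in
value. The original proof treats eight implications separately. We replace it
with one short paragraph, which shows that every inequality in the statement
is equivalent to the same comparison between the two menus' best alternatives.
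We also derive the model's unique pure-strategy duopoly equilibrium by a change
of variable and a subtraction, and correct the reported value of equilibrium
welfare. The two remaining propositions of that paper follow from classical
arguments, which we give in full.
\end{abstract}

\section{Introduction}

A person who would accept either of two alternatives on its own may put off the
decision when both are offered and neither stands out.\footnote{See
\citet{ts92}, \citet{dhar97} and \citet{bm16} for experimental studies of such
behavior.} \citet{ger20} models this with the \textit{power logit}, in which
the choice probabilities of \citet{luce59} are raised to a power and the mass
left over is assigned to deferral. His theoretical analysis consists of an
axiomatization of a more general logit model and three propositions about the
power logit:

\begin{enumerate}
\item[(i)] \textit{Similarity-driven deferral.} Among menus of a given size,
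deferral is most likely exactly when all alternatives are equally attractive.

\item[(ii)] \textit{Relative desirability.} Among binary menus with a given
total value, deferral is more likely exactly when the gap between the two
alternatives is smaller. The total and the gap may each be measured on either
of the model's two value scales.

\item[(iii)] \textit{Duopoly equilibrium.} Two firms that sell to a power-logit
consumer charge the highest feasible price and offer a quality that rises with
the power parameter.
\end{enumerate}

That paper does not single out a main theorem. We take (ii), which has by far
the longest proof, as our main target. We prove the other three propositions
too, and keep the original numbering.

The original proof of (ii) establishes two equivalences, in two directions,
under two alternative hypotheses, mostly by contradiction. We use only one
consequence of equal totals, which holds on either scale: the menu with the
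better best alternative also has the worse worst alternative. That menu
therefore has the larger gap on both scales, as well as the larger ratio of
values. Since deferral falls as this ratio grows, all eight implications follow
together.

For (iii), we let each firm choose a price and a quality/price ratio. Price
then factors out of profit, and subtracting the two remaining first-order
conditions gives symmetry and uniqueness. We obtain the prices, qualities and
profits reported by \citet{ger20}. His formula for equilibrium welfare is
inconsistent with his definition of welfare, and we prove the correct one.

We claim no new argument for (i), which is a standard entropy inequality in
different notation, or for the axiomatization, which goes back to Luce. All our
proofs are self-contained and use nothing beyond first derivatives in one
variable.

\section{Theory}

\subsection{Logit with a General Outside Option}

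The definitions in this section and the next are those of \citet{ger20}.
A \textit{menu} is a non-empty subset of a finite set $X$. At menu $A$, each
$a\in A$ is chosen with probability $\rho(a,A)\geq 0$, and the outside option
$o\notin X$ with the remaining probability
$\rho(o,A):=1-\sum_{a\in A}\rho(a,A)\geq 0$. We call $\rho$ a \textit{logit with
a general outside option} if there are values $u(a)>0$ and $D(A)\geq 0$ such
that, whenever $a\in A$,
\begin{equation}\label{general}
\rho(a,A)=\frac{u(a)}{\sum_{b\in A}u(b)+D(A)}.
\end{equation}
The relevant axioms are the following.

\medskip
\noindent\textbf{A1 (Positivity).}\\
\textit{Every alternative in a menu is chosen there with positive probability.}

\medskip
\noindent\textbf{A2 (The Active-Choice Luce Axiom).}\\
\textit{The ratio $\rho(a,A)/\rho(b,A)$ is the same at all menus $A$ that
contain $a$ and $b$.}

\begin{prp}\label{axioms}
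A representation \eqref{general} exists if and only if A1 and A2 hold.
\end{prp}

Luce's argument, which Gerasimou also uses, runs as follows. Under
\eqref{general}, the probabilities in A1 are positive and the ratio in A2 is
$u(a)/u(b)$. Conversely, assume the axioms and put $u(a):=\rho(a,X)>0$. For each
menu $A$, the number $Z(A):=u(a)/\rho(a,A)>0$ does not depend on $a\in A$, by
A2. Summing $u(a)=Z(A)\rho(a,A)$ over $A$ gives $\sum_{a\in A}u(a)\leq Z(A)$.
Hence \eqref{general} holds with $D(A):=Z(A)-\sum_{a\in A}u(a)\geq 0$.

\subsection{Power Logit}

A \textit{power logit} $(\uh,p)$, with \textit{stimulus intensities}
$\uh:X\to\R_{++}$ and power $p\geq 1$, is given by
\begin{equation}\label{power}
\rho(a,A)=\left(\frac{\uh(a)}{\sum_{b\in A}\uh(b)}\right)^p,\qquad a\in A.
\end{equation}
It has a representation \eqref{general} with $u:=\uh^{\,p}$. The functions
$\uh$ and $u$ are the two value scales mentioned in the Introduction. At $p=1$
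choice is never deferred, so the model's predictions about deferral concern
$p>1$.

\subsection{Two Behavioural Predictions}

We begin with similarity-driven deferral.

\begin{prp}\label{bound}
In a power logit with $p>1$, every menu $A$ satisfies
\[
\rho(o,A)\leq 1-|A|^{1-p},
\]
with equality if and only if $\uh$ is constant on $A$.
\end{prp}

The original proof studies the critical points of a function of $|A|$
variables. It is enough to rescale the intensities so that their mean is one
and add up Bernoulli's inequality over the menu.

Our main target is the relative-desirability effect.

\begin{prp}\label{relative}
In a power logit with $p>1$, let $\{a,b\}$ and $\{c,d\}$ be binary menus such
that
\[
\uh(a)+\uh(b)=\uh(c)+\uh(d)\qquad\text{or}\qquad u(a)+u(b)=u(c)+u(d).
\]
Then
\begin{eqnarray*}
\rho(o,\{a,b\})>\rho(o,\{c,d\})
&\Longleftrightarrow& |\uh(a)-\uh(b)|<|\uh(c)-\uh(d)|\\
&\Longleftrightarrow& |u(a)-u(b)|<|u(c)-u(d)|.
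\end{eqnarray*}
\end{prp}

The proof shows that each of the three inequalities is equivalent to
\[
\max\{\uh(a),\uh(b)\}<\max\{\uh(c),\uh(d)\}.
\]
All it needs from the two scales is that they are strictly increasing in $\uh$.
It therefore applies unchanged when totals are computed from any strictly
increasing transformation of $\uh$, and gaps from any other.

The original statements leave implicit that $p>1$ and that the two menus in
Proposition \ref{relative} have two elements each. Both conditions are
necessary. At $p=1$ the bound in Proposition \ref{bound} holds with equality at
every menu, and the intensity pairs $(2,2)$ and $(3,1)$ violate the first
equivalence in Proposition \ref{relative}. The same numbers violate it for every
$p$ if $a=b$ is allowed, since there is no deferral at a singleton.

\section{Duopolistic Competition with Power-Logit Demand}

Firms $i=1,2$ simultaneously pick a quality $q_i$, which is also their unit
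cost, and a price $p_i$. These must satisfy $0\leq q_i\leq p_i\leq I$, where
$I>0$ is the consumer's income. Product $i$ has value $v_i:=q_i/p_i$. With the
power parameter now written as $s\geq 1$, market shares, profits and consumer
welfare are
\begin{equation}\label{market}
\rho_i:=\left(\frac{v_i}{v_1+v_2}\right)^s,\qquad
\pi_i:=(p_i-q_i)\rho_i,\qquad
W:=\rho_1v_1+\rho_2v_2.
\end{equation}
These formulae leave two cases undefined, and the result does not depend on how
they are filled in. The product $(0,0)$ may be given any value in $[0,1]$. When
$v_1=v_2=0$, the shares may be any non-negative numbers with sum at most one.

\begin{prp}\label{duopoly}
For every $s\geq 1$ the game has exactly one pure-strategy Nash equilibrium. In
it, for $i=1,2$,
\[
p_i^*=I,\qquad q_i^*=\frac{sI}{2+s},\qquad
\pi_i^*=\frac{2^{1-s}}{2+s}\,I,\qquad W^*=\frac{2^{1-s}s}{2+s}.
\]
\end{prp}

\citet{ger20} reports $W^*=2^{1-2s}$ instead. To see that this cannot hold under
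\eqref{market}, take $s=1$. Both equilibrium products then have value $1/3$ and
one of them is bought with certainty, so welfare is $1/3$ and not $1/2$. His
conclusion that equilibrium welfare falls with $s$ remains true, because for
$s\geq 1$
\[
\frac{d\ln W^*}{ds}=\frac{2}{s(2+s)}-\ln 2\leq\frac23-\ln 2<0.
\]

\section{Related Literature}

Apart from the welfare formula, the four propositions are due to \citet{ger20}.
We know of no earlier proofs of Propositions \ref{relative} and \ref{duopoly}
other than his. Several of our ingredients, however, are familiar in other
fields.

Up to a positive factor that depends only on $p$, the probability of deferral
in \eqref{power} is the entropy of \citet{hc67} and \citet{tsallis88},
evaluated at the normalized intensities. Proposition \ref{bound} is thus the
known fact that this entropy is maximized only at the uniform distribution, and
our proof is the usual tangent-line proof of Jensen's inequality. Standard
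majorization theory \citep{moa11} also offers a route to Proposition
\ref{relative}. One applies it to the convex function $t^p$ when the
$\uh$-totals agree and to the concave function $t^{1/p}$ when the $u$-totals
agree, and one must then still compare the gaps across the two scales. Our
argument needs neither that theory nor the division into cases.

Formula \eqref{power} also occurs as the contest success function of
\citet{vy19}, where the leftover probability is that of a draw.
\citet[proof of Lemma 1]{gg23} verify for this function that a draw between two
players becomes less likely as the ratio of their efforts moves away from one.
This is the only analytic fact behind our proof of Proposition \ref{relative},
where we re-derive it in one line. What we add is that equal totals make the
ratio and both gaps move together.

Finally, combining two players' first-order conditions to determine their
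relative efforts is standard in contest theory \citep{baik04,gg23}, and we use
the same device for Proposition \ref{duopoly}. Those papers study a different
game: a contestant bears the cost of effort whatever the outcome, whereas a firm
here bears the cost of quality only when it sells.

\section{Concluding Remarks}

Both simplifications come from the fact that power-logit probabilities depend
only on ratios. Spreading two values apart raises their ratio along with their
gap on every scale, which gives the relative-desirability effect. Scaling a
firm's quality and price together leaves its demand unchanged, which reduces its
problem to one variable. The first argument is specific to binary menus, since
in larger menus the total and the best alternative no longer determine the
other values.

\section*{Appendix: Proofs}

\noindent\textbf{\textit{Proof of Proposition \ref{axioms}.}} See Section 2.1.

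\bigskip
\noindent\textbf{\textit{Proof of Proposition \ref{bound}.}}

The function $g(z):=z^p-1-p(z-1)$ vanishes at $z=1$ and is positive at every
other $z>0$, because $g'(z)=p(z^{p-1}-1)$ has the sign of $z-1$. Put $n:=|A|$
and $z_a:=n\uh(a)/\sum_{b\in A}\uh(b)$. Since $\sum_{a\in A}z_a=n$,
\[
n^p\bigl(1-\rho(o,A)\bigr)-n=\sum_{a\in A}g(z_a)\geq 0.
\]
This is the bound. Equality holds exactly when every $z_a$ equals one, that is,
when $\uh$ is constant on $A$. \sqbox

\bigskip
\noindent\textbf{\textit{Proof of Proposition \ref{relative}.}}

At a binary menu with intensities $x\geq y>0$, the two gaps and the probability
of not deferring are
\[
x-y,\qquad x^p-y^p,\qquad w^p+(1-w)^p,
\quad\text{where } w:=\frac{x}{x+y}\geq\frac12.
\]
All three rise strictly when $x$ rises and $y$ falls. For the third, this is
because $w$ rises and the derivative $p\bigl(w^{p-1}-(1-w)^{p-1}\bigr)$ is
positive for $1/2<w<1$. Now let $x\geq y$ be the intensities at $\{a,b\}$ and
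$x'\geq y'$ those at $\{c,d\}$. Either equality of totals forces $x'-x$ and
$y-y'$ to have the same sign. So the three quantities are all larger at
$\{c,d\}$ if $x'>x$, all the same at the two menus if $x'=x$, and all smaller at
$\{c,d\}$ if $x'<x$. Each inequality in the statement is therefore equivalent to
$x'>x$. \sqbox

\bigskip
\noindent\textbf{\textit{Proof of Proposition \ref{duopoly}.}}

Against a rival with $v_j>0$, firm $i$ earns
\[
\pi_i=p_i\,(1-v_i)\left(\frac{v_i}{v_i+v_j}\right)^s.
\]
This is positive exactly when $p_i\in(0,I]$ and $v_i\in(0,1)$, and every such
pair is feasible. On this set $\pi_i$ is strictly increasing in $p_i$ for fixed
$v_i$, while
\[
\frac{\partial\ln\pi_i}{\partial v_i}
=\frac{sv_j}{v_i(v_i+v_j)}-\frac{1}{1-v_i}
\]
decreases strictly from $+\infty$ to $-\infty$ as $v_i$ goes from $0$ to $1$.
The unique best reply is thus $p_i=I$ together with the $v_i\in(0,1)$ that
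solves
\begin{equation}\label{reply}
sv_j(1-v_i)=v_i(v_1+v_2).
\end{equation}

In particular, if one value is positive in equilibrium, so is the other. They
cannot both be zero: some firm would then have a share of at most $1/2$ and earn
at most $I/2$, whereas $(q_i,p_i)=(I/3,I)$ would earn it $2I/3$. Hence the
equilibria are exactly the profiles with $p_1=p_2=I$ and $v_1,v_2\in(0,1)$ that
satisfy \eqref{reply} for both firms. Subtracting one of these two equations
from the other gives
\[
(v_1-v_2)(s+v_1+v_2)=0.
\]
So $v_1=v_2=:v$, and both equations reduce to $s(1-v)=2v$, whose only solution
is $v=s/(2+s)\in(0,1)$. Each firm's share is then $2^{-s}$, which yields
$q_i^*=vI$, $\pi_i^*=2^{-s}(1-v)I$ and $W^*=2^{1-s}v$. These are the stated
values. \sqbox

\begin{thebibliography}{99}

\bibitem[Baik(2004)]{baik04}
Baik, K. H. (2004). ``Two-Player Asymmetric Contests with Ratio-Form Contest
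Success Functions''. \textit{Economic Inquiry} 42, 679--689.

\bibitem[Bhatia and Mullett(2016)]{bm16}
Bhatia, S. and T. L. Mullett (2016). ``The Dynamics of Deferred Decision''.
\textit{Cognitive Psychology} 86, 112--151.

\bibitem[Dhar(1997)]{dhar97}
Dhar, R. (1997). ``Consumer Preference for a No-Choice Option''.
\textit{Journal of Consumer Research} 24, 215--231.

\bibitem[Gerasimou(2020)]{ger20}
Gerasimou, G. (2020). ``Decision Conflict, Power Logit, and the Deferral Outside
Option''. arXiv:2008.04229. First posted in August 2020; we refer to the revised
version with this title.

\bibitem[Goel and Goyal(2023)]{gg23}
Goel, S. and A. Goyal (2023). ``Optimal Tie-Breaking Rules''. arXiv:2304.13866.

\bibitem[Havrda and Charv\'at(1967)]{hc67}
Havrda, J. and F. Charv\'at (1967). ``Quantification Method of Classification
Processes: Concept of Structural $a$-Entropy''. \textit{Kybernetika} 3, 30--35.

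\bibitem[Luce(1959)]{luce59}
Luce, R. D. (1959). \textit{Individual Choice Behavior: A Theoretical Analysis}.
New York: Wiley.

\bibitem[Marshall, Olkin and Arnold(2011)]{moa11}
Marshall, A. W., I. Olkin and B. C. Arnold (2011). \textit{Inequalities: Theory
of Majorization and Its Applications}. 2nd ed. New York: Springer.

\bibitem[Tsallis(1988)]{tsallis88}
Tsallis, C. (1988). ``Possible Generalization of Boltzmann--Gibbs Statistics''.
\textit{Journal of Statistical Physics} 52, 479--487.

\bibitem[Tversky and Shafir(1992)]{ts92}
Tversky, A. and E. Shafir (1992). ``Choice under Conflict: The Dynamics of
Deferred Decision''. \textit{Psychological Science} 3, 358--361.

\bibitem[Vesperoni and Yildizparlak(2019)]{vy19}
Vesperoni, A. and A. Yildizparlak (2019). ``Contests with Draws: Axiomatization
and Equilibrium''. \textit{Economic Inquiry} 57, 1597--1616.

\end{thebibliography}

\end{document}
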